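# Conserved Quantities and Lyapunov Exponents: What Machine Learning Can Recover from One Trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a machine-learning method for calculating Lyapunov exponents from a single trajectory and prove that it converges. The trajectory may be typical for any compactly supported ergodic measure of an unknown smooth map, and it may be observed with independent noise of unknown law and size. Given only the number of conserved quantities, the method recovers every exponent that the trajectory determines. For Hamiltonian systems with two degrees of freedom, including the Hénon–Heiles system, it recovers the maximal exponent of every non-periodic ergodic motion without that number. In general the number cannot be dispensed with: neither it nor the maximal exponent has a consistent estimator, even from exact data.

## 1 Introduction

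Machine learning is now widely used to extract dynamical invariants from measurements. This paper asks when it can be trusted to find Lyapunov exponents.

Traditionally, exponents are computed from the equations of motion or averaged over many pairs of nearby solutions. Osmanov [1] used the AI Poincaré algorithm [2] to reduce the input to two nearby trajectories, and studied how the effective number of conserved quantities varies along a trajectory. The evidence in [1] is numerical. Since the separation of two bounded trajectories saturates, the exponent has to be read from a finite-time plateau.

Single-trajectory methods go back to Eckmann and Ruelle and to Sano and Sawada [3]. The closest convergence theory is that of Mera and Morán [4]. It treats exact data under regularity conditions on the invariant measure, and includes a version for data on a smooth manifold. Ott and Yorke [5] singled out the exponents tangent to an invariant set as the true ones. Berry and Das [6] studied the additional exponents that learned models introduce.

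More recently, Śpiewak proved that delay reconstructions approximate the original exponents, and bounded the embedding dimension returned by the false nearest neighbours algorithm [7]. Shumaylov et al. [8] showed that conservation laws obstruct recovery of the equations. None of these works gives an estimator that converges for every ergodic measure.

Two difficulties stand in the way. Without mixing, there is no known rate at which the data reveal the derivative of the map. Exponents are also discontinuous functions of the map [9], so an accurate model need not have accurate exponents. We overcome both by computing the uncertainty of the learned derivative and using it to decide which directions to follow, and for how long.

Firstly, we prove that one noisy trajectory and the number of conserved quantities give all the exponents that the trajectory determines (Theorem 3). No mixing, hyperbolicity, positive entropy or density condition is assumed. Secondly, we remove the need for that number in two degrees of freedom (Theorem 5). Lastly, we prove that it cannot be removed in general (Theorem 6).

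Section 2 describes the setting and the algorithm. Sections 3, 4 and 5 prove the three theorems in turn.

## 2 Overview of the setting and the learning algorithm

Fix a smoothness class $\mathcal B$ with norm $\|\cdot\|$. It is either a Hölder space $C^{r,\alpha}(\mathbb R^d)$ with $r\ge1$ and $0<\alpha\le1$, or a Sobolev space $W^{r,2}(\mathbb R^d)$ with integer $r>d/2+1$. A map is *of class* $\mathcal B$ if its components lie locally in $\mathcal B$. We use three standard facts (see [10] for the Sobolev case).

- **(B1)** $\|G\|_{C^{1,\alpha}}\le C\|G\|$ for some $\alpha\in(0,1]$.
- **(B2)** A bounded sequence has a subsequence converging locally in $C^1$ to an element of $\mathcal B$, and the norm is lower semicontinuous under this convergence.
- **(B3)** $\mathcal B$ is an algebra containing $C_c^\infty$. A diffeomorphism $h$ of class $\mathcal B$ has an inverse of class $\mathcal B$, and $G\mapsto\chi\cdot(G\circ h)$ is bounded on $\mathcal B$ for every smooth cutoff $\chi$ in its domain.

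A *system* consists of an ergodic invariant probability measure $\mu$ with compact support $K\subset\mathbb R^d$ and a diffeomorphism $f$ of class $\mathcal B$ defined near $K$. After a cutoff away from $K$, the components of $f$ belong to $\mathcal B$. The data are
$$y_i=x_i+\xi_i,\qquad x_i=f^i(x_0),\qquad 0\le i\le n.$$
Here $x_0$ has law $\mu$. The $\xi_i$ are i.i.d., independent of $x_0$, with mean zero and finite variance. Their law is unknown, and $\xi_i=0$ is allowed.

Almost surely the trajectory is dense in $K$. Up to constants, the quantities conserved along it therefore form the space $\mathcal I=\{G\in\mathcal B:G|_K=0\}$. For $x\in K$ put
$$V_x=\bigcap_{G\in\mathcal I}\ker DG(x),\qquad m(x)=d-\dim V_x.$$
Thus $m(x)$ counts the conserved quantities with independent gradients at $x$. Put $m=\max_K m(x)$ and $k=d-m$.

The following proposition says which exponents the trajectory determines. Its content is essentially known [5, 6], and we prove the form that we need.

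**Proposition 1.**

(a) $Df(x)V_x=V_{f(x)}$ for all $x\in K$, and $m(x)=m$ on a relatively open set of full measure.

(b) The exponents $\lambda_1\ge\dots\ge\lambda_k$ of $Df$ on the spaces $V_x$ are the same for all systems with this trajectory.

(c) For every real $c$, some system with this trajectory has its other $m$ exponents equal to those of $f$ plus $c$.

*Proof.* (a) Let $\chi=1$ near $K$. If $G\in\mathcal I$, then $\chi\cdot(G\circ f)\in\mathcal I$, so $Df(x)V_x\subset V_{f(x)}$. The same argument for $f^{-1}$ gives equality. The set $\{m(x)=m\}$ is nonempty, relatively open and invariant, so it has full measure.

(b) If $\tilde f=f$ on $K$, the components of $\tilde f-f$ belong to $\mathcal I$. Hence $D\tilde f=Df$ on $V_x$.

(c) Near a point with $m(x)=m$, take coordinates $(u,G)\in\mathbb R^k\times\mathbb R^m$ with $G\in\mathcal I^m$. Choose a smooth $\beta$, compactly supported in this chart, with $\int\beta\,d\mu=c$. Define $h(u,G)=(u,e^\beta G)$ in the chart, and let $h$ be the identity elsewhere.

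Near $K$ the map $h$ is a diffeomorphism, and it fixes $K$ pointwise. Its derivative is the identity on $V_x$ and multiplication by $e^{\beta(x)}$ on $\mathbb R^d/V_x$. The spectrum of a cocycle is the union of its spectra on an invariant subbundle and on the quotient, so $f\circ h$ is the required map. ∎

We call $\lambda_1,\dots,\lambda_k$ the *tangential exponents*. They make up the whole spectrum exactly when $m=0$.

The algorithm has three steps: denoising, training, and the choice of directions. Ties are resolved by any measurable rule.

**Denoising.** Let $\nu_n$ be the empirical measure of the true pairs $(x_i,x_{i+1})$, $0\le i<n$. Let $d_W$ be the quadratic Wasserstein distance.

**Lemma 2.** From the data one can construct a compactly supported probability measure $\hat\nu_n$ and a number $\varepsilon_n\ge n^{-1/2}$ such that, almost surely,
$$\varepsilon_n\to0\quad\text{and}\quad d_W(\hat\nu_n,\nu_n)\le\varepsilon_n\ \text{ for all large }n.\tag{1}$$

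For exact data one can simply take $\hat\nu_n=\nu_n$ and $\varepsilon_n=n^{-1/2}$. For noisy data, the contrast and the identifiability argument below are adapted from Gassiat, Le Corff and Lehéricy [11]. The observable error bound $\varepsilon_n$ is what we need in addition.

*Proof.* For an integer $L\geq 1$, let $\mathcal P_L$ consist of the probability measures on pairs $(z,z')$ with $|z|,|z'|\le L$ whose support satisfies
$$L^{-1}|z_1-z_2|\le|z_1'-z_2'|\le L|z_1-z_2|.$$
This set is compact for $d_W$.

Write $\Phi_\nu(s,s')$ for the characteristic function of $\nu$. Write $\hat\Phi$ for the empirical characteristic function of the pairs $(y_i,y_{i+1})$, and $\gamma$ for the standard Gaussian measure on $\mathbb R^{2d}$. Define
$$\begin{aligned}D_n(\nu)={}&\big\|\hat\Phi(s,s')\Phi_\nu(s,0)\Phi_\nu(0,s')-\Phi_\nu(s,s')\hat\Phi(s,0)\hat\Phi(0,s')\big\|_{L^2(\gamma)}\\&+\Big|\operatorname{mean}(\nu)-\frac1n\sum_{i<n}(y_i,y_{i+1})\Big|.\end{aligned}$$
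Put $\mathcal C_{n,L}=\{\nu\in\mathcal P_L:D_n(\nu)\le n^{-1/4}\}$, and let $L_n$ be the least $L$ for which this set is nonempty. Choose $\hat\nu_n\in\mathcal C_{n,L_n}$ and set
$$\varepsilon_n=n^{-1/2}+\operatorname{diam}\mathcal C_{n,L_n}.$$
If no such $L$ exists, choose arbitrarily.

*The true measure fits.* Let $\psi$ be the characteristic function of the noise. Given $x_0$, the mean of $\hat\Phi(s,s')$ is $\Phi_{\nu_n}(s,s')\psi(s)\psi(s')$. The summands are bounded, and they are independent within the even indices and within the odd indices. Their average therefore has eighth central moment $O(n^{-4})$, uniformly in $(s,s')$.

By Jensen's and Markov's inequalities and the Borel–Cantelli lemma, each of $\hat\Phi(s,s')$, $\hat\Phi(s,0)$ and $\hat\Phi(0,s')$ is eventually within $n^{-1/3}$ of its mean in $L^2(\gamma)$. Substituting these means makes the first term of $D_n(\nu_n)$ vanish. The second term is $o(n^{-1/4})$ by the law of the iterated logarithm. Hence $D_n(\nu_n)\le n^{-1/4}$ eventually.

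*Nothing else fits in the limit.* Let $\nu_*$ be the law of $(x,f(x))$ under $\mu$, with characteristic function $\Phi_*$. By Birkhoff's theorem, $\nu_n\to\nu_*$. Fix $L$, and let $\nu$ be a subsequential limit of elements of $\mathcal C_{n,L}$. Then $\nu$ and $\nu_*$ have equal means. Since $\psi\ne0$ near the origin,
$$\Phi_*(s,s')\Phi_\nu(s,0)\Phi_\nu(0,s')=\Phi_\nu(s,s')\Phi_*(s,0)\Phi_*(0,s')\tag{2}$$
near the origin. Both sides are entire, so (2) holds on $\mathbb C^{2d}$.

For any $s_0\in\mathbb C^d$, the function $\Phi_*(s_0,\cdot)$ is the Fourier transform of a nonzero complex measure, because $f$ is injective on $K$. Choose $s'$ with $\Phi_*(s_0,s')\Phi_\nu(0,s')\ne0$. Then (2) shows that $Q(s)=\Phi_\nu(s,0)/\Phi_*(s,0)$ is holomorphic near $s_0$.

The measure $\nu$ also lies on the graph of an injection, so the same argument applies to $1/Q$. Thus $Q$ is entire and has no zeros. For real $s$, Hadamard's factorization theorem gives $Q(\zeta s)=e^{b\zeta}$ for some constant $b$. Equality of the means forces $b=0$. The first marginals therefore agree. So do the second, by the same argument, and (2) gives $\nu=\nu_*$.

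*Conclusion.* Let $L_*$ be least with $\nu_*\in\mathcal P_{L_*}$. It exists because $f$ is bi-Lipschitz on $K$. Since $\operatorname{supp}\nu_n\subset\operatorname{supp}\nu_*$, we have $\nu_n\in\mathcal C_{n,L_*}$ eventually. By compactness and the previous step, $\mathcal C_{n,L}$ is eventually empty for each $L<L_*$, and $\operatorname{diam}\mathcal C_{n,L_*}\to0$. This proves (1). ∎

**Training.** Write $\varepsilon=\varepsilon_n$, and let $\hat\rho$ be the first marginal of $\hat\nu_n$. Each component $g_l$ of the learned map $g$ minimizes
$$\|g_l\|^2+\varepsilon^{-2}\int|g_l(z)-z_l'|^2\,d\hat\nu_n(z,z').\tag{3}$$
A minimizer exists by (B2). We measure the uncertainty of the learned derivative at $z$ in the direction $v$ by
$$p_n(z,v)=\sup_{\|G\|_n\le1}|DG(z)v|,\qquad\|G\|_n^2=\|G\|^2+\varepsilon^{-2}\int G^2\,d\hat\rho.$$
This is the power function of kernel approximation [12].

**Choice of directions.** Let $E_j(z)$ be a $j$-dimensional subspace that minimizes $\max\{p_n(z,v):v\in E_j(z),\ |v|=1\}$, and let $w_j(z)$ be the minimum. The block length $\tau=\tau_j(z)$ is the least positive integer such that
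$$e^{-\tau^2}\le w_j(z)+\varepsilon.\tag{4}$$

For a Sobolev class and exact data, all of this is linear algebra. Let $\kappa$ be the reproducing kernel. Let $\Gamma=(\kappa(x_i,x_{i'}))_{i,i'<n}$, and let $J(z)$ have rows $\nabla_z\kappa(z,x_i)$. Then $g$ is the Gaussian process regression fit, and $p_n(z,v)^2=v^{\mathsf T}\Sigma(z)v$, where
$$\Sigma(z)=\nabla_z\nabla_{z'}\kappa(z,z')\big|_{z'=z}-J(z)^{\mathsf T}(\Gamma+\mathrm{Id})^{-1}J(z).$$
This is the posterior covariance of the gradient. The space $E_j(z)$ is spanned by the eigenvectors of its $j$ smallest eigenvalues.

## 3 Calculation of the Lyapunov exponents

Suppose $m$ is given, and take $j=k=d-m$. With $\sigma_l$ denoting the $l$-th largest singular value, define
$$\hat\lambda_{l,n}=\operatorname*{median}_{z\sim\hat\rho}\ \frac1{\tau}\log\sigma_l\big(Dg^{\tau}(z)|_{E_k(z)}\big),\qquad\tau=\tau_k(z).$$

**Theorem 3.** For every system and every noise law as above, almost surely
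$$\hat\lambda_{l,n}\to\lambda_l\qquad(1\le l\le k).$$
In particular, the estimator with $k=d$ recovers the whole spectrum of every system whose trajectory determines it.

Fix a trajectory and a noise sequence that satisfy (1). We also require Birkhoff's theorem to hold along the trajectory for continuous functions and for the countably many sets used below. By (1), we can couple $z\sim\hat\rho$ with a uniform index $i\in\{0,\dots,n-1\}$ so that $\mathbb E|z-x_i|^2\le\varepsilon^2$. In this section and the next, "probability" refers to this coupling.

**Lemma 4.** Let $1\le j\le k$ and $\eta>0$. Then $\tau=\tau_j(z)\to\infty$ in probability. With probability tending to one, the orthogonal projection $P$ onto $V_{x_i}$ is injective on $E_j(z)$ and
$$e^{-\eta}\le\frac{|Dg^t(z)v|}{|Df^t(x_i)Pv|}\le e^\eta\qquad(0\ne v\in E_j(z),\ 0\le t\le2\tau).\tag{5}$$

*Proof.* Constants $C\ge2$ depend only on the system and $\mathcal B$, and may change from line to line. Let $\mu_n$ be the empirical measure of $x_0,\dots,x_{n-1}$.

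*Step 1: properties of the uncertainty.* By (B1) and the coupling, the norms of $G$ in $L^2(\hat\rho)$ and $L^2(\mu_n)$ differ by at most $C\varepsilon\|G\|$. Hence, uniformly in $n$,
$$\|G\|_n\asymp\|G\|+\varepsilon^{-1}\|G\|_{L^2(\mu_n)}.\tag{6}$$
Shifting the trajectory by one step gives
$$\|G\circ f\|_{L^2(\mu_n)}^2\le\|G\|_{L^2(\mu_n)}^2+n^{-1}\|G\|_\infty^2.$$
Since $n^{-1}\le\varepsilon^2$, (B3) and (6) imply $\|\chi\cdot(G\circ f)\|_n\le C\|G\|_n$. Together with (B1), this gives, for $x\in K$,
$$p_n(f(x),Df(x)v)\le Cp_n(x,v),\qquad|p_n(z,v)-p_n(x,v)|\le C|z-x|^\alpha|v|.\tag{7}$$

The function $(z,z')\mapsto f(z)-z'$ is Lipschitz and vanishes on $\operatorname{supp}\nu_n$. So the objective (3) is at most $C$ at $f_l$, and therefore at $g_l$. It follows that $\|g_l\|\le C$ and $\|g_l-f_l\|_n\le C$. Consequently
$$\|g-f\|_{L^2(\mu_n)}\le C\varepsilon,\qquad|(Dg-Df)(x)v|\le Cp_n(x,v).\tag{8}$$

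*Step 2: tangent directions become certain.* We claim that
$$\omega_n:=\sup\{p_n(x,v):x\in K,\ v\in V_x,\ |v|=1\}\to0.$$
Take any functions $G_n$ with $\|G_n\|_n\le1$. By (B2), every subsequence has a further subsequence converging locally in $C^1$ to some $G\in\mathcal B$. By (6) and $\mu_n\to\mu$, we have $\int G^2d\mu=0$, so $G\in\mathcal I$. Along this subsequence, for unit $v\in V_x$,
$$|DG_n(x)v|\le\sup_K|DG_n-DG|\to0.$$
This proves the claim.

Since $\dim V_{x_i}\ge j$, (7) gives $w_j(z)\le\omega_n+C|z-x_i|^\alpha$. Thus $\delta:=w_j(z)+\varepsilon\to0$ and $\tau\to\infty$ in probability. We may assume $\delta<1$ and $\tau\ge2$. Then (4) gives
$$\delta<e^{-(\tau-1)^2}.\tag{9}$$

*Step 3: the model follows the true derivative.* By (4), $\tau\le\tau_*:=1+\sqrt{\log(1/\varepsilon)}$. By Chebyshev's inequality and (8), the following hold outside an event of probability at most $C\tau_*\varepsilon\to0$:
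$$|z-x_i|\le\sqrt\varepsilon,\qquad i+2\tau_*<n,\qquad|(g-f)(x_{i+t})|\le\sqrt\varepsilon\quad(0\le t\le2\tau_*).$$
As $g$ is $C$-Lipschitz, the points $z_t=g^t(z)$ then satisfy $|z_t-x_{i+t}|\le C^{t+1}\sqrt\varepsilon$.

Take a unit vector $v\in E_j(z)$, and put $v_t=Df^t(x_i)v$ and $\hat v_t=Dg^t(z)v$. By (7),
$$p_n(x_{i+t},v_t)\le C^{t+1}\delta^{\alpha/2}.$$
Now
$$\hat v_{t+1}-v_{t+1}=Dg(z_t)(\hat v_t-v_t)+\big(Dg(z_t)-Dg(x_{i+t})\big)v_t+(Dg-Df)(x_{i+t})v_t.$$
The second term is at most $C^{t+1}\delta^{\alpha/2}$ by (B1). The third has the same bound by (8). Iterating and enlarging $C$ gives
$$|\hat v_t-v_t|\le C^{t+1}\delta^{\alpha/2}\qquad(0\le t\le2\tau).\tag{10}$$

*Step 4: certain directions are nearly tangent.* The seminorm
$$v\mapsto\sup\{|DG(x)v|:G\in\mathcal I,\ \|G\|\le1\}$$
has kernel $V_x$. It is therefore at least $c(x)\operatorname{dist}(v,V_x)$ for some measurable function $c>0$. By (6) it is at most $Cp_n(x,v)$. Thus
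$$c(x)\operatorname{dist}(v,V_x)\le Cp_n(x,v).\tag{11}$$

By Birkhoff's theorem, the probability that $c(x_i)<1/N$ tends to $\mu\{c<1/N\}$, which is arbitrarily small for large $N$. If $c(x_i)\ge1/N$, then (10) and (11) give
$$|v-Pv|\le CN\delta^{\alpha/2},\qquad|\hat v_t-Df^t(x_i)Pv|\le NC^{t+1}\delta^{\alpha/2}.$$
Once $\delta$ is small, $|Pv|\ge1/2$, so $|Df^t(x_i)Pv|\ge C^{-t}/2$. By (9), the relative error for $t\le2\tau$ is at most
$$NC^{4\tau+2}e^{-\alpha(\tau-1)^2/2}.$$
For fixed $N$ this tends to zero in probability. Letting $N\to\infty$ proves (5). ∎

*Proof of Theorem 3.* Every $x_i$ has $\dim V_{x_i}=k$, so in Lemma 4 the projection $P$ maps $E_k(z)$ onto $V_{x_i}$. Apply (5) at $t=0$ and $t=\tau$. By the min–max principle, corresponding singular values of $Dg^\tau(z)|_{E_k(z)}$ and $Df^\tau(x_i)|_{V_{x_i}}$ differ by a factor of at most $e^{2\eta}$.

For rational $\eta>0$, let $\Omega_N$ be the set of $x$ such that
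$$\big|t^{-1}\log\sigma_l(Df^t(x)|_{V_x})-\lambda_l\big|\le\eta\quad\text{for all }t\ge N\text{ and all }l\le k.$$
Oseledets' theorem [13] gives $\mu(\Omega_N)\to1$. By Birkhoff's theorem, the probability that $x_i\in\Omega_N$ tends to $\mu(\Omega_N)$.

Since $\tau\to\infty$ in probability, $\tau^{-1}\log\sigma_l(Dg^\tau(z)|_{E_k(z)})$ tends to $\lambda_l$ in probability. Its median therefore tends to $\lambda_l$. ∎

The proof uses the data only through (1). It thus also covers exact trajectories that start off $K$, on the stable manifold of a typical point, and approach its orbit exponentially. For these, take the empirical measure of the observed pairs and $\varepsilon_n=n^{-1/4}$.

## 4 Calculation of the maximal exponent in two degrees of freedom

The Hénon–Heiles Hamiltonian is
$$H=\tfrac12(p_1^2+p_2^2+q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3.$$
For such systems the number of conserved quantities depends on the trajectory, and we usually do not know it. We now show that it is not needed.

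Run the algorithm with $j=2$ and $\tau=\tau_2(z)$. Define
$$\hat\lambda_n=\operatorname*{median}_{z\sim\hat\rho}\ \frac1\tau\max_{t\in\{0,\tau\}}\ \sup_{0\ne v\in E_2(z)}\left|\log\frac{|Dg^{t+\tau}(z)v|}{|Dg^t(z)v|}\right|,$$
where an undefined logarithm counts as infinite.

**Theorem 5.** Let $H$ be any $C^\infty$ Hamiltonian on an open subset of $\mathbb R^4$, and let $f$ be its time-$\Delta$ map. Let $\mu$ be compactly supported, invariant under the flow and ergodic for $f$. Suppose that $\mu$ is not carried by an equilibrium or a periodic orbit. Then $\hat\lambda_n$ converges almost surely to the maximal exponent $\lambda$ of $f$.

The exponent of the flow is $\lambda/\Delta$. A measure that is ergodic for the flow is ergodic for $f$ for all but countably many $\Delta$ [14]. So one estimator covers invariant tori, chaotic seas and cantori of zero entropy.

*Proof.* Let $X_H$ be the Hamiltonian vector field. By ergodicity, $H$ is constant on $K$ and $X_H\ne0$ almost everywhere. Since $K$ is invariant under the flow,
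$$X_H(x)\in V_x\subset\ker dH(x).$$

Suppose $k=1$. Near a typical point, $K$ then lies in a $C^1$ curve. A short orbit arc through that point is relatively open in this curve, hence in $K$, and so has positive measure. By Poincaré recurrence the orbit returns to the arc at arbitrarily large times. It is therefore periodic and carries $\mu$, a contradiction. Thus $k\ge2$, and Lemma 4 applies with $j=2$.

The spectrum of a symplectic map is symmetric about zero, and $X_H$ has exponent zero. The spectrum is therefore $\lambda,0,0,-\lambda$. Write the Oseledets decomposition of a vector as $v=v_1+v_0+v_{-1}$, with $v=v_0$ if $\lambda=0$.

Growth in each Oseledets space is uniform, and the angles between these spaces decay subexponentially along typical orbits [13]. Hence, for almost every $x$,
$$\log|Df^t(x)v|=\max_{\iota\in\{-1,0,1\}}\big(\log|v_\iota|+\iota\lambda t\big)+o(\tau)\tag{12}$$
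as $\tau\to\infty$, uniformly in $v\ne0$ and $0\le t\le2\tau$. Every increment over $\tau$ steps thus has absolute value at most $\lambda\tau+o(\tau)$. This settles the upper bound.

For the lower bound, let $\lambda>0$. The number $dH(f^tx)\,Df^t(x)v$ does not depend on $t$. The stable and unstable lines therefore lie in the three-dimensional space $\ker dH(x)$. The plane $PE_2(z)$ also lies in $\ker dH(x_i)$, so it contains a vector $v\ne0$ with $v_0=0$.

For this vector, the maximum in (12) has only the slopes $\pm\lambda$ and at most one corner. It is affine on at least one of $[0,\tau]$ and $[\tau,2\tau]$. The increment there has absolute value $\lambda\tau+o(\tau)$.

As in the proof of Theorem 3, Birkhoff's theorem makes the $o(\tau)$ terms uniform for all but an arbitrarily small proportion of the points $x_i$. Estimate (5) transfers both bounds to $Dg$, and the median converges to $\lambda$. ∎

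Neither restriction can be dropped. The Hamiltonians $\tfrac12(p_1^2+q_1^2+p_2^2\pm q_2^2)$ share the periodic orbits with $q_2=p_2=0$, but their flow exponents there are $0$ and $1$. In three degrees of freedom, adding $\tfrac12(p_3^2-\omega^2q_3^2)$ to $H$ preserves every trajectory with $q_3=p_3=0$, and makes its maximal flow exponent at least $\omega$.

## 5 Identification of the number of conserved quantities

By Proposition 1, $m(x)$ is an integer that is constant along the trajectory. The fractional counts and "integrable regions" reported in [1] therefore cannot be variations of this exact count.

The numbers $w_j$ give a rigorous counterpart of the explained ratio diagram of [2]. For $j\le k$ they tend to zero in probability. For $j>k$, every $j$-dimensional subspace contains a unit vector orthogonal to $V_{x_i}$, so (11) gives $w_j(x_i)\ge c(x_i)/C$.

One might hope to find $m$ by applying a threshold. We now show that no rule works for all systems. The construction uses coboundaries in the manner of Anosov and Katok [15]. Adversarial constructions for Koopman spectra appear in [16].

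**Theorem 6.** Let $d=3$, and let $\Psi_n$ be measurable functions of the exact data $x_0,\dots,x_n$. Suppose $\Psi_n$ converges in $\mu$-probability to the maximal exponent for every $C^\infty$ system supported on an attracting Anosov two-torus. Then it fails to do so for some system of class $\mathcal B$ with $m=0$. The same statement holds for estimators of $m$.

The trajectory of the failing system determines its whole spectrum. The obstruction is therefore different from the one in Proposition 1(c).

*Proof.* Identify $\mathbb T^2\times(-2,2)$ smoothly with an open subset of $\mathbb R^3$. Put $R=r+1$, so that $C^R$ maps are of class $\mathcal B$.

Let $S$ be the toral automorphism $\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$, with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. It has five fixed points, of which we choose two, $o_-$ and $o_+$. Fix $A>\Lambda^{2R}$ and a smooth function $a>0$ such that
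$$a=A\text{ near }o_-,\qquad a=A^{-1}\text{ near }o_+,\qquad\int\log a\,d\theta>\log\Lambda.$$

*Step 1: a perturbation.* We claim that for every ball $B\subset\mathbb T^2$ and every $\eta>0$, there is a smooth function $u$ with
$$\|u\|_\infty<\eta,\quad\operatorname{Leb}(\operatorname{supp}u)<\eta,\quad\|u\circ S-au\|_{C^R}<\eta,\quad\sup_B|Du|>\eta^{-1}.\tag{13}$$

Heteroclinic points are dense, so choose $\theta_*\in B$ with $S^t\theta_*\to o_\pm$ as $t\to\pm\infty$. Fix a radius $\varrho>0$ smaller than half the distance from $\theta_*$ to the rest of its orbit. Take it so small that, for all large $t$, the function $a$ is constant on the $\varrho$-balls about $S^{\pm t}\theta_*$.

Let $b$ be a standard bump of height $h$ and radius $\varrho\Lambda^{-N}$, centred at $\theta_*$. Define
$$\mathcal Lv=(av)\circ S^{-1},\qquad u=\sum_{t=-N}^{N-1}\mathcal L^tb.$$
The sum telescopes:
$$u\circ S-au=(\mathcal L^{-N}b-\mathcal L^Nb)\circ S.$$

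For $|t|\le N$, the support of $\mathcal L^tb$ lies within $\varrho$ of $S^t\theta_*$. Apart from a fixed number of initial steps, each application of $\mathcal L$ or $\mathcal L^{-1}$ away from $t=0$ contributes the constant factor $A^{-1}$. Also $\|b\|_{C^R}\le Ch\Lambda^{RN}$, and composition with $S^{\pm N}$ costs at most another factor $C\Lambda^{RN}$. With $C$ independent of $h$ and $N$, we obtain
$$\|\mathcal L^tb\|_\infty\le ChA^{-|t|},\qquad\|\mathcal L^{\pm N}b\|_{C^R}\le Ch(\Lambda^{2R}/A)^N.$$
Hence $\|u\|_\infty\le Ch$. The support of $u$ has area at most $CN\Lambda^{-2N}$. On the support of $b$ we have $u=b$, so $\sup_B|Du|\ge h\Lambda^N/\varrho$ for large $N$. Choosing first $h$ small and then $N$ large proves (13).

*Step 2: a sequence of attractors.* Let $B_1,B_2,\dots$ list a countable base of balls, each infinitely often. Start with $U_0=0$ and $n_0=0$. By (13), we can choose $u_j$ and $U_j=U_{j-1}+u_j$ inductively so that:

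1. $\|u_j\|_\infty<2^{-j}$ and $\|u_j\circ S-au_j\|_{C^R}<2^{-j}$;
2. $\operatorname{Leb}(\operatorname{supp}u_j)<2^{-j}/(n_{j-1}+1)$;
3. $|U_j(\theta_j)-U_j(\theta_j')|>(j+1)\operatorname{dist}(\theta_j,\theta_j')$ for some $\theta_j,\theta_j'\in B_j$;
4. $\|u_j\|_\infty<2^{-j}\operatorname{dist}(\theta_l,\theta_l')$ for all $l<j$.

The graph of $U_j$ is an attracting Anosov torus of the $C^\infty$ map
$$f_j(\theta,y)=\big(S\theta,\ U_j(S\theta)+\tfrac12(y-U_j(\theta))\big).$$
With Lebesgue measure lifted to this graph, $m=1$ and the maximal exponent is $\log\Lambda$. Before choosing $u_{j+1}$, use the hypothesis on $\Psi_n$ to pick $n_j>n_{j-1}$ such that, for this system,
$$\Pr\big(|\Psi_{n_j}-\log\Lambda|>1/j\big)<1/j.$$

*Step 3: the limit.* By condition 1, $U=\sum u_j$ is continuous and $\varphi=\sum(u_j\circ S-au_j)$ is $C^R$. The diffeomorphism
$$f(\theta,y)=(S\theta,\ a(\theta)y+\varphi(\theta))$$
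preserves the graph of $U$. Lebesgue measure lifted to that graph is ergodic. The derivative of $f$ is block triangular, so the maximal exponent is $\int\log a\,d\theta>\log\Lambda$.

By conditions 3 and 4, $U$ is not Lipschitz on any ball. If $m\ge1$, an open piece of its graph would lie in a $C^1$ surface. By invariance of domain, that piece would be open in the surface. By Sard's theorem, its projection to $\mathbb T^2$ would have a regular point, near which $U$ would be $C^1$. This contradiction shows that $m=0$.

Finally, start $f$ and $f_j$ above the same uniformly distributed point of $\mathbb T^2$. By condition 2, their data up to time $n_j$ are identical except with probability at most
$$(n_j+1)\sum_{l>j}\operatorname{Leb}(\operatorname{supp}u_l)\le2^{-j}.$$
So under $f$, $\Psi_{n_j}\to\log\Lambda$ in probability, and this is the wrong value.

For an estimator of $m$, choose $n_j$ with the target $1$ in place of $\log\Lambda$. Then $\Psi_{n_j}\to1$ under $f$, although $m=0$. ∎

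The limiting system is isomorphic to $S$, so its entropy is $\log\Lambda$, whatever the value of its maximal exponent. Theorem 3 nevertheless recovers that exponent once it is told that $m=0$.

## 6 Conclusions

We have replaced the two trajectories and the finite-time plateau of [1] by one noisy trajectory and an estimator that converges almost surely. Given the number of conserved quantities, it recovers exactly the part of the spectrum that the trajectory determines, for every compactly supported ergodic measure. For non-periodic motion in two degrees of freedom, the maximal exponent needs no such input. In general, no estimator can do without it.

The results have limits. They are asymptotic and give no rate. They assume that the full state is observed and that a smoothness class is fixed, and $m$ is defined relative to that class. The denoising step is not claimed to be computationally efficient. Motions that end after a finite time, as they can for the two bodies on a rod in [1], are not covered. No numerical experiments are reported.

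## References

1. L. Osmanov, Deciphering complexity: machine learning insights into chaotic dynamical systems, arXiv:2408.02005.
2. Z. Liu, M. Tegmark, Machine learning conservation laws from trajectories, *Phys. Rev. Lett.* 126 (2021), 180604.
3. J.-P. Eckmann, D. Ruelle, *Rev. Mod. Phys.* 57 (1985), 617–656; M. Sano, Y. Sawada, *Phys. Rev. Lett.* 55 (1985), 1082–1085.
4. M. E. Mera, M. Morán, Convergence of the Eckmann and Ruelle algorithm for the estimation of Liapunov exponents, *Ergodic Theory Dynam. Systems* 20 (2000), 531–546; $L^p(\mu)$ estimation of tangent maps, *J. Math. Anal. Appl.* 235 (1999), 454–469.
5. W. Ott, J. A. Yorke, Learning about reality from observation, *SIAM J. Appl. Dyn. Syst.* 2 (2003), 297–322.
6. T. Berry, S. Das, Learning theory for dynamical systems, arXiv:2208.05349.
7. A. Śpiewak, On the regularity of time-delayed embeddings with self-intersections, arXiv:2505.06712; On the convergence of the False Nearest Neighbours algorithm, arXiv:2611.18087.
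8. Z. Shumaylov, P. Zaika, P. Scholl, G. Kutyniok, L. Horesh, C.-B. Schönlieb, When is a system discoverable from data? Discovery requires chaos, arXiv:2511.08860.
9. J. Bochi, Genericity of zero Lyapunov exponents, *Ergodic Theory Dynam. Systems* 22 (2002), 1667–1696.
10. H. Inci, T. Kappeler, P. Topalov, On the regularity of the composition of diffeomorphisms, *Mem. Amer. Math. Soc.* 226 (2013).
11. É. Gassiat, S. Le Corff, L. Lehéricy, Deconvolution with unknown noise distribution is possible for multivariate signals, arXiv:2006.14226.
12. H. Wendland, *Scattered Data Approximation*, Cambridge University Press, 2005.
13. L. Arnold, *Random Dynamical Systems*, Springer, 1998, Chapters 3–4.
14. C. Pugh, M. Shub, Ergodic elements of ergodic actions, *Compositio Math.* 23 (1971), 115–122.
15. D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory, *Trans. Moscow Math. Soc.* 23 (1970), 1–35.
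16. M. J. Colbrook, I. Mezić, A. Stepanenko, Adversarial dynamical systems characterize when data-driven learning succeeds or fails, arXiv:2407.06312.
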